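\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\WP{{\mathbb{WP}}}
\def\cO{{\mathcal O}}
\def\cB{{\mathcal B}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}
\def\m{{\mathbf m}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{The classification of quantum weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum weighted projective spaces of all dimensions and with arbitrary positive weights $m_0,\ldots,m_n$ are classified. Two coordinate algebras are shown to be Morita equivalent if and only if their deformation parameters are equal and their weights are proportional. The $C^*$-algebras are classified by the sequence of integers $m_j/\gcd(m_0,\ldots,m_j)$. Generators and relations, irreducible $*$-representations and ordered $K$-groups are determined. The quantum lens space of order $N$ is proved to be a principal circle bundle over the quantum weighted projective space exactly when $m_0$ divides $N$. The coordinate algebra has finite global dimension exactly when $m_0$ divides all the weights.
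\end{abstract}
\maketitle

\section{Introduction}
A sequence $\m=(m_0,\ldots,m_n)$ of positive integers defines an action of the circle on the unit sphere in $\CC^{n+1}$, in which the $i$-th coordinate rotates with speed $m_i$. The orbit space is the weighted projective space $\WP(\m)$. These spaces were classified, both as varieties and up to homeomorphism, by Bahri, Franz, Notbohm and Ray \cite{BFNR}. Many weight vectors give the same space. For example, every weighted projective line is a two-sphere.

The quantum counterparts were introduced by Brzezi\'nski and Fairfax \cite{BF12}. Fix $n\geq 1$ and $q\in(0,1)$, and let $A=\cO(S_q^{2n+1})$ be the $*$-algebra of the quantum sphere \cite{VS}. It has generators $z_0,\ldots,z_n$ and relations
\begin{subequations}\label{sph}
\begin{gather}
z_iz_j=qz_jz_i \quad (i<j),\qquad z_iz_j^*=qz_j^*z_i\quad (i\neq j),\\
z_iz_i^*=z_i^*z_i+(q^{-2}-1)\sum_{j>i}z_jz_j^*,\qquad \sum_{j=0}^n z_jz_j^*=1.
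\end{gather}
\end{subequations}
Giving $z_i$ weight $m_i$ and $z_i^*$ weight $-m_i$ defines a grading $A=\bigoplus_{r\in\ZZ}A_r$. The coordinate algebras of the quantum weighted projective space and of the quantum lens space of order $N\geq1$ are
$$
B=\cO(\WP_q(\m))=A_0,\qquad \cO(L_q(N;\m))=\bigoplus_{r\in\ZZ}A_{rN}.
$$
Rescaling $\m$ does not change $B$, so we always assume $\gcd(m_0,\ldots,m_n)=1$. We write
\begin{equation}\label{gr}
g_j=\gcd(m_0,\ldots,m_j),\qquad r_j=m_j/g_j .
\end{equation}

For $n=1$, the paper \cite{BF12} presents $B$ by generators and relations, lists its irreducible $*$-representations and identifies its $C^*$-algebra $C(\WP_q(\m))$. In higher dimensions, generators and representations have been worked out for the weights with $\WP(\m)\cong\CC\mathbb P^n$ \cite{DL} and for the weights $(1,\ldots,1,m)$ \cite{BF15}. Brzezi\'nski and Szyma\'nski \cite{BS} showed that for $n=1$ the $C^*$-algebra depends only on $r_1$. They also computed its $K$-groups when every $m_j$, $j\geq1$, is coprime to an earlier weight. Principal bundles $L_q(N;\m)\to\WP_q(\m)$ are known to exist when $m_0\cdots m_n$ divides $N$ \cite{BF12,AKL,DL,BF15}, and when $m_0=1$ \cite{BF15}. The latter result corrects \cite[Theorem~3.2]{BF12}, and it implies that $B$ is homologically smooth when $m_0=1$.

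In this article we treat all dimensions and all weights. The main result is a complete classification on both the algebraic and the topological level. By Theorem~\ref{thm.morita},
$$
\cO(\WP_q(\m)) \mbox{ is Morita equivalent to } \cO(\WP_{q'}(\m'))
\iff q=q' \mbox{ and } \m=\m',
$$
and by Theorem~\ref{thm.cstar},
$$
C(\WP_q(\m))\cong C(\WP_{q'}(\m')) \iff (r_1,\ldots,r_n)=(r'_1,\ldots,r'_{n'}).
$$
Before proving this, we give a finite presentation of $B$ and an irredundant set of monomial generators (Theorem~\ref{thm.pres}), and we classify the irreducible $*$-representations (Proposition~\ref{prop.rep}). We also show that $L_q(N;\m)\to \WP_q(\m)$ is principal if and only if $m_0\mid N$ (Theorem~\ref{thm.princ}), and that $B$ has finite global dimension if and only if $m_0=1$ (Theorem~\ref{thm.smooth}). The ordered group $K_0(C(\WP_q(\m)))$ is computed in Proposition~\ref{prop.K}. We make no claim that our list of relations is minimal, and the $C^*$-isomorphisms we obtain are not explicit.

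For $n=1$, $B$ is a quantum generalized Weyl algebra. The isomorphism problem for these was solved by means of normal elements in \cite{RS,SV}, and \cite{RS} gives a necessary condition for Morita equivalence. We take the use of normal elements from this work. That the polynomial algebra determines $q$ was proved for quantum spheres in \cite{DA}, and for $*$-isomorphisms of quantized homogeneous spaces, including $\CC\mathbb P^n_q$, in \cite{Yun}. Our $C^*$-classification goes through the primitive ideal space, as does that of amplified graph algebras in \cite{ERS}. Reimann and Zegers \cite{RZ} refer to work of Kettner and Satheesan on graph models of $C(\WP_q(\m))$. We have not seen that work, and it may overlap with Section~\ref{sec.top}.

All algebras are complex, and Morita equivalences are $\CC$-linear. The set $\NN$ contains $0$, and $\eps_0,\ldots,\eps_n$ is the standard basis of $\ZZ^{n+1}$.

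\section{The coordinate algebra and its representations}\label{sec.alg}
For $k\in\ZZ^{n+1}$ put $z^k=z_0^{k_0}\cdots z_n^{k_n}$, where a negative power of $z_i$ means the corresponding positive power of $z_i^*$. Define
$$
a_i=\sum_{j\geq i}z_jz_j^*,\qquad h_{i,u}=a_i-q^{2u}a_{i+1}\qquad (0\leq i\leq n,\ u\in\ZZ).
$$
Thus $a_0=1$, $a_{n+1}=0$ and $h_{n,u}=a_n$. Relations \eqref{sph} give
\begin{equation}\label{basic}
\begin{gathered}
z_iz_i^*=h_{i,0},\qquad z_i^*z_i=h_{i,-1},\qquad z_i^rz_j^s=q^{r|s|}z_j^sz_i^r\quad (i<j,\ r,s\in\ZZ),\\
z^ka_j=\sigma^k(a_j)z^k,\qquad \mbox{where}\quad \sigma^k(a_j)=q^{2(k_0+\cdots+k_{j-1})}a_j .
\end{gathered}
\end{equation}
In particular $a_1,\ldots,a_n$ generate a commutative algebra $R$.

We use the standard $*$-representations $\rho_j$ of $A$ on $\ell^2(\NN^j)$, $0\leq j\leq n$; see \cite{VS,BF15}. For $p=(p_0,\ldots,p_{j-1})\in\NN^j$ define the point $\lambda(p)\in[0,1]^n$ by
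$$
\lambda(p)_i=q^{2(p_0+\cdots+p_{i-1}+i)}\quad (i\leq j),\qquad \lambda(p)_i=0\quad(i>j).
$$
For any $\lambda\in\CC^n$ we set $\lambda_0=1$ and $\lambda_{n+1}=0$. On the orthonormal basis $\xi_p$,
\begin{equation}\label{rho}
\begin{gathered}
\rho_j(z_i)\xi_p=\lambda(p)_i^{1/2}(1-q^{2p_i})^{1/2}\xi_{p-\eps_i}\quad(i<j),\\
\rho_j(z_j)\xi_p=\lambda(p)_j^{1/2}\xi_p,\qquad \rho_j(z_i)=0\quad (i>j).
\end{gathered}
\end{equation}
Then $\rho_j(a_i)\xi_p=\lambda(p)_i\xi_p$.

For $r,s\in\ZZ$, let $U(r,s)$ be the set of integers $u$ such that the walk from $0$ to $r$ and then to $r+s$ covers the interval $[u,u+1]$ twice. It is empty if $rs\geq0$. For $k,l\in\ZZ^{n+1}$ set
\begin{equation}\label{c}
c(k,l)=q^{\nu(k,l)}\prod_{i=0}^n\ \prod_{u\in U(k_i,l_i)}h_{i,u},
\end{equation}
where
$$
\nu(k,l)=\sum_{i<j}\bigl(2(k_i+l_i)\,|U(k_j,l_j)|-l_i|k_j|\bigr).
$$
Finally, let $M=\{k\in\ZZ^{n+1}\mid\sum_i m_ik_i=0\}$.

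\begin{lemma}\label{lem.basic}
(i) $R$ is the polynomial algebra in $a_1,\ldots,a_n$, and
$$
A=\bigoplus_{k\in\ZZ^{n+1}}Rz^k,\qquad B=\bigoplus_{k\in M}Rz^k
$$
are free left $R$-modules on the $z^k$. Furthermore,
$$
z^kz^l=c(k,l)z^{k+l},\qquad (z^k)^*=q^{\sum_{i<j}k_i|k_j|}z^{-k}.
$$

(ii) The function $\deg\sum_k f_kz^k=\max_k(2\deg f_k+\sum_i|k_i|)$ satisfies $\deg xy=\deg x+\deg y$. The algebras $A$ and $B$ are Noetherian domains.
\end{lemma}
\begin{proof}
(i) By \eqref{basic}, $z_ih_{i,u}=h_{i,u+1}z_i$. Cancelling one pair $z_iz_i^*$ or $z_i^*z_i$ at a time gives
$$
z_i^rz_i^s=\prod_{u\in U(r,s)}h_{i,u}\;z_i^{r+s}.
$$
Both formulae follow by reordering the factors with \eqref{basic}. Hence the $Rz^k$ span $A$ (cf.\ \cite[Lemma~3.2]{DL}). The sum is direct because \eqref{sph} is homogeneous for the $\ZZ^{n+1}$-grading in which $z_i$ has degree $\eps_i$.

Let $f$ be a polynomial with $f(a)z^k=0$. Applying $\rho_n$ shows that $f(\lambda(p))=0$ for all $p\in\NN^n$ with sufficiently large entries. The ratios $\lambda(p)_{i+1}/\lambda(p)_i$ run independently through infinite sets, so these points are Zariski dense and $f=0$.

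(ii) The polynomial $c(k,l)$ has degree $\frac12\sum_i(|k_i|+|l_i|-|k_i+l_i|)$. So $\deg$ defines a filtration, and it is additive on products of elements $fz^k$. The associated graded algebra is graded by the orderable group $\ZZ^{n+1}$ and has no homogeneous zero divisors. It is therefore a domain, which proves additivity.

Filter $A$ instead by giving $z_i$ and $z_i^*$ degree $n+1-i$. The associated graded algebra is then generated by finitely many elements that commute up to non-zero scalars, so $A$ is Noetherian. So is $B$, since $IA\cap B=I$ for right ideals $I$ of $B$, and similarly for left ideals.
\end{proof}

The polynomials
$$
w_k=z^kz^{-k}=c(k,-k)
$$
will be used throughout. The factors of $w_k$ {\em with label $i$} are the $h_{i,u}$ with $0\leq u<k_i$ or $k_i\leq u<0$. For $\lambda\in\CC^n$ define $\lambda\cdot k$ by $f(\lambda\cdot k)=\sigma^k(f)(\lambda)$ for all $f\in R$.

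\begin{lemma}\label{lem.move}
Let $\lambda\in\CC^n$.

(i) If $\lambda_i\neq0$, there is a sign $\eta_i$ such that no factor of $w_k$ with label $i$ vanishes at $\lambda$ whenever $\eta_ik_i\geq0$. If in addition $\lambda_{i+1}=0$, no such factor vanishes for any $k$.

(ii) Let $k\in M$ and $w_k(\lambda)\neq0$. If $\lambda$ is a joint eigenvalue of $a_1,\ldots,a_n$ in a $B$-module, then so is $\lambda\cdot k$. The same holds for the joint spectrum in a bounded $*$-representation of $B$.
\end{lemma}
\begin{proof}
Since $0<q<1$, the number $\lambda_i-q^{2u}\lambda_{i+1}$ vanishes for at most one $u$, and for none if $\lambda_{i+1}=0$. This gives (i). For (ii), apply $z^{-k}$ to an eigenvector, or to a sequence of approximate unit eigenvectors, and use $fz^{-k}=z^{-k}\sigma^k(f)$. The resulting vectors are non-zero, respectively bounded away from zero, because $z^kz^{-k}=w_k$.
\end{proof}

Write $l\preceq k$ if $l_i$ lies between $0$ and $k_i$ for every $i$. Write $l\preceq_1k$ if this is required only for $i\geq1$. Both are partial orders on $M$. Let $G$ be the set of $\preceq_1$-minimal elements of $M\setminus\{0\}$. Any $m_0$ integers have a non-empty subfamily whose sum is divisible by $m_0$, so
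$$
|k_1|+\cdots+|k_n|\leq m_0\qquad\mbox{for all } k\in G.
$$
Put $\mu=\max_i m_i$ and $\|k\|=\frac12\sum_im_i|k_i|$.

\begin{theorem}\label{thm.pres}
(i) The algebra $\cO(\WP_q(\m))$ is generated by $a_1,\ldots,a_n$ and the $z^k$ with $k\in G$. None of these $z^k$ can be omitted.

(ii) It is isomorphic, through $b_k\mapsto z^k$, to the algebra with generators $a_1,\ldots,a_n$ and $b_k$, where $k\in M$ and $\|k\|\leq3\mu^2$, and with relations
$$
a_ia_j=a_ja_i,\qquad b_0=1,\qquad b_ka_j=q^{2(k_0+\cdots+k_{j-1})}a_jb_k,
$$
$$
b_kb_l=c(k,l)\,b_{k+l}\qquad\mbox{for}\quad \|k\|+\|l\|\leq3\mu^2 .
$$
The involution is given by $a_j^*=a_j$ and $b_k^*=q^{\sum_{i<j}k_i|k_j|}b_{-k}$.
\end{theorem}
\begin{proof}
(i) Let $B^\circ$ be the subalgebra generated by the listed elements. Every $k\in M$ is a sum of elements $g\in G$ with $g\preceq_1k$. Let $k^+$ be the sum of those summands with $g_0>0$, and let $k^-$ be the sum of the others. No opposite signs occur within either group, so $z^{k^+},z^{k^-}\in B^\circ$.

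Up to non-zero scalars, $c(k^+,k^-)$ is a product of factors $1-q^{2u}a_1$ with $u\geq0$, and $c(k^-,k^+)$ is a product of such factors with $u<0$. These two polynomials in $a_1$ are coprime. Since $c(k^+,k^-)z^k$ and $c(k^-,k^+)z^k$ lie in $B^\circ$, so does $z^k$.

Now suppose that $k\in G$ is a sum of elements of $G\setminus\{k\}$. By minimality, two summands have opposite signs in some coordinate $i\geq1$. The corresponding product of monomials, in any order, then acquires a factor $h_{i,u}$ and lies in $(a_1,\ldots,a_n)z^k$. Hence the other generators do not generate $z^k$.

(ii) We start with a classical pigeonhole argument. Suppose that $v\in\ZZ^{n+1}$ satisfies
$$
\sum_{v_i>0}m_iv_i\geq\mu^2,\qquad \sum_{v_i<0}m_i|v_i|\geq\mu^2 .
$$
We claim that there is $f\in M$ with $f\preceq v$ and $0<\|f\|\leq\mu^2$. List each $m_i$ exactly $|v_i|$ times, and choose $\mu$ terms with $v_i>0$ and $\mu$ terms with $v_i<0$. Denote the two sequences of partial sums by $0=s_0<\cdots<s_\mu$ and $0=t_0<\cdots<t_\mu$, named so that $s_\mu\leq t_\mu$. Let $t_{j(i)}$ be the least $t_j\geq s_i$. The $\mu+1$ differences $t_{j(i)}-s_i$ lie in $\{0,\ldots,\mu-1\}$, so two of them are equal. This gives two non-empty subfamilies with equal sums, and hence $f$.

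Call the $\preceq$-minimal elements of $M\setminus\{0\}$ {\em atoms}. By the claim, atoms have norm at most $\mu^2$. Call $g,g'$ {\em compatible} if $g_ig'_i\geq0$ for all $i$. Let $\widetilde B$ be the algebra defined by the presentation. In $\widetilde B$, generators labelled by compatible atoms commute up to a non-zero scalar. A {\em reduced word for $k$} is a product $b_{g^1}\cdots b_{g^r}$ of pairwise compatible atoms with sum $k$. If $\|k\|\leq3\mu^2$, every such word is a non-zero multiple of $b_k$. In particular, words in atoms span $\widetilde B$ over $R$.

If a word in atoms is not reduced, choose an incompatible pair $g,g'$ at minimal distance and commute the two letters until they are adjacent. Replace $b_gb_{g'}$ by $c(g,g')b_{g+g'}$, and expand $b_{g+g'}$ in atoms. The total norm of the word decreases. So the reduced words span $\widetilde B$ over $R$.

Any two reduced words for $k$ are proportional. We prove this by induction on $\|k\|$, and may assume $\|k\|>3\mu^2$. Let the words begin with $b_g$ and $b_{g'}$. Let $v_i$ be $k_i$ minus whichever of $g_i,g'_i$ has the larger absolute value. The claim applies to $v$ and gives an atom $f$ with $f+g\preceq k$ and $f+g'\preceq k$. By induction, the two words are proportional to reduced words beginning with $b_gb_f$ and $b_{g'}b_f$. Hence both are proportional to reduced words beginning with $b_f$. The inductive hypothesis for $k-f$ finishes the step.

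Thus $\widetilde B$ is spanned over $R$ by one word for each $k\in M$, and this word is mapped to a non-zero multiple of $z^k$. By Lemma~\ref{lem.basic}, the map $\widetilde B\to B$ is bijective.
\end{proof}

For $n=1$, part (i) gives the generators of \cite[Theorem~2.1]{BF12}. If $m_0=1$, it says that the $2n$ elements $a_j$ and $z_0^{m_j}z_j^*$ generate $B$ as a $*$-algebra, whatever the other weights are. This shows that the ``only if'' part of \cite[Theorem~3.8]{DL} does not hold as stated. According to that statement, monomials involving at most two indices generate $B$ only when $\WP(\m)\cong\CC\mathbb P^n$, but the argument considers products of generators and not their linear combinations. For $\m=(1,1,2)$, the two products of $z_0^*z_1$ and $z_0^2z_2^*$ are non-zero multiples of $(1-q^{\mp2}a_1)z_0z_1z_2^*$, and so $z_0z_1z_2^*$ is a linear combination of them.

We turn to representations. The {\em type} of $p\in\NN^j$ is the pair
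$$
\bigl(j,\ m_0p_0+\cdots+m_{j-1}p_{j-1}\bmod m_j\bigr),
$$
and $j$ is its {\em level}. Let $\cP$ be the set of all types. The residues at level $j$ form the group $g_j\ZZ/m_j\ZZ$, so there are $r_j$ types of level $j$. Note that $r_0=1$. For $x\in\cP$ of level $j$, let $V_x\subseteq\ell^2(\NN^j)$ be the closed span of the $\xi_p$ of type $x$. By \eqref{rho}, $V_x$ is invariant under $\rho_j(B)$. Denote the resulting representation of $B$ by $\pi_x$.

\begin{proposition}\label{prop.rep}
The $1+r_1+\cdots+r_n$ representations $\pi_x$, $x\in\cP$, are irreducible and pairwise inequivalent. Every bounded irreducible $*$-representation of $\cO(\WP_q(\m))$ is unitarily equivalent to one of them.
\end{proposition}
\begin{proof}
The joint eigenvalues $\lambda(p)$ are pairwise distinct. If $p,p'\in\NN^j$ have the same type, there is $k\in M$ with $k_i=p_i-p_i'$ for $i<j$ and $k_i=0$ for $i>j$. Then $z^k$ maps $\xi_p$ to a non-zero multiple of $\xi_{p'}$. This proves the first assertion.

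Let $\pi$ be any bounded $*$-representation, and let $\lambda$ lie in the joint spectrum of the $\pi(a_i)$. Let $j\geq0$ be the largest index with $\lambda_j\neq0$. For $i<j$ and $r\in\NN$ take $k=r(m_i\eps_j-m_j\eps_i)$. The coordinate $(\lambda\cdot k)_j=q^{-2rm_j}\lambda_j$ is unbounded in $r$. By Lemma~\ref{lem.move}(ii), $w_k(\lambda)=0$ for large $r$. The factors with label $j$ do not vanish, so $\lambda_i=q^{2u}\lambda_{i+1}$ for some $u<0$. As this holds for every $i<j$, we have $\lambda=\lambda(p)$ for some $p\in\NN^j$.

The joint spectrum is therefore countable, so there is a unit joint eigenvector $\xi$, with eigenvalue $\lambda(p)$, say, where $p\in\NN^j$. Let $0\neq k\in M$. If $k_i\neq0$ for some $i>j$, then $w_k(\lambda(p))=0$, and so $\pi(z^k)^*\xi=0$. Otherwise $k_i\neq0$ for some $i<j$. In that case $\pi(z^k)^*\xi$ lies in the eigenspace of $\lambda(p)\cdot k\neq\lambda(p)$ and is orthogonal to $\xi$. Hence the vector state of $\xi$ is
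\begin{equation}\label{state}
\omega_p(fz^k)=\delta_{k,0}f(\lambda(p)).
\end{equation}
The vector $\xi_p$ has the same state. If $\pi$ is irreducible, uniqueness of the GNS representation shows that $\pi$ is equivalent to $\pi_x$, where $x$ is the type of $p$.
\end{proof}

\begin{proposition}\label{prop.ideal}
Every non-zero ideal of $B$ contains a power of $a_1\cdots a_n$. Consequently, $\pi_x$ is faithful on $B$ if and only if $x$ has level $n$.
\end{proposition}
\begin{proof}
Let $I\neq0$ be an ideal, and choose $0\neq b\in I$ with as few $M$-homogeneous components as possible. The automorphisms $\sigma^k$, $k\in M$, are pairwise distinct. If $b$ had two components, a suitable element $ba_j-ta_jb$, $t\in\CC$, would lose one of them and keep the other. So $b=fz^k$, and $0\neq fw_k\in I\cap R$.

The zero set $Z$ of $I\cap R$ is thus a proper closed subset of $\CC^n$. For $f\in I\cap R$ and $k\in M$ we have $\sigma^k(f)w_k=z^kfz^{-k}\in I$. Hence $\lambda\in Z$ and $w_k(\lambda)\neq0$ imply $\lambda\cdot k\in Z$. Suppose that all coordinates of some $\lambda\in Z$ are non-zero. By Lemma~\ref{lem.move}(i), this implication applies to all $k\in M$ with $k_i\in\eta_im_n\NN$ for $i<n$. The corresponding points $\lambda\cdot k$ are Zariski dense, which is a contradiction. So $a_1\cdots a_n$ vanishes on $Z$, and the Nullstellensatz gives the first assertion.

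Finally, $\pi_x(a_1\cdots a_n)$ is injective at level $n$ and zero at lower levels.
\end{proof}

\section{Coordinate algebras up to Morita equivalence}\label{sec.morita}
The elements $a_j$ are normal, that is $a_jB=Ba_j$. We first recognise the ideals they generate in Morita invariant terms. Put
$$
J_\pm=a_nB+\sum_{k\in M,\ \pm k_n>0}Rz^k .
$$

\begin{lemma}\label{lem.primes}
(i) The minimal non-zero prime ideals of $B$ are the $n+1$ ideals $a_1B,\ldots,a_{n-1}B$, $J_+$ and $J_-$. Furthermore, $J_+\cap J_-=a_nB$.

(ii) Each $a_jB$ annihilates all finite-dimensional simple $B$-modules. Neither $J_+$ nor $J_-$ does.
\end{lemma}
\begin{proof}
(i) If $k_nl_n<0$, then $a_n$ divides $c(k,l)$. So $J_\pm$ are ideals, and clearly $J_+\cap J_-=a_nB$. For $j<n$, no $c(k,l)$ is divisible by $a_j$. If $k_nl_n\geq0$, then $c(k,l)$ is not divisible by $a_n$ either. The quotients $B/a_jB$ for $j<n$ and $B/J_\pm$ are thus $M$-graded without homogeneous zero divisors, and so they are domains.

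The listed primes are pairwise incomparable. By Proposition~\ref{prop.ideal} and normality, a non-zero prime contains some $a_j$, and hence it contains one of the listed primes.

(ii) Suppose that $\lambda\neq0$ is a joint eigenvalue in a $B$-module, and let $j\geq1$ be the largest index with $\lambda_j\neq0$. Lemma~\ref{lem.move} applied to $k=r\eta_0(m_j\eps_0-m_0\eps_j)$, $r\in\NN$, produces infinitely many eigenvalues. So every $a_i$ acts nilpotently on a finite-dimensional module. Being normal, it annihilates the finite-dimensional simple ones.

Let $g$ be either generator of the group $M\cap(\ZZ\eps_0+\ZZ\eps_n)$. Modulo $(a_1,\ldots,a_n)B$, a product $z^kz^l$ is non-zero only if $k_il_i\geq0$ for all $i\geq1$. If moreover $k+l\in\NN g$, then $k,l\in\NN g$. Therefore
$$
(a_1,\ldots,a_n)B+\sum_{k\notin\NN g}Rz^k
$$
is an ideal, and the quotient is the polynomial algebra $\CC[z^g]$. So $B$ has a character that does not vanish on $z^g$. The two choices of $g$ give $z^g\in J_+$ and $z^g\in J_-$ respectively.
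\end{proof}

\begin{theorem}\label{thm.morita}
The algebras $B=\cO(\WP_q(\m))$ and $B'=\cO(\WP_{q'}(\m'))$ are Morita equivalent if and only if $q=q'$ and $\m=\m'$. In particular, they are isomorphic only in this case.
\end{theorem}
\begin{proof}
Assume that $B$ and $B'$ are Morita equivalent, and mark all objects attached to $B'$ with a prime. Let $Q$ be the quotient division ring of $B$. We use standard Morita theory; see \cite[Chapter~3]{MR}. The equivalence sends the uniform right module $B'$ to a uniform progenerator $P$ over $B$, which therefore embeds in $Q$. We may then identify $B'$ with $\{x\in Q\mid xP\subseteq P\}$, and $Q$ is also its quotient division ring. With $P^{-1}=\{y\in Q\mid yP\subseteq B\}$ we have
\begin{equation}\label{context}
PP^{-1}=B',\qquad P^{-1}P=B .
\end{equation}

The rule $I'P=PI$ is an isomorphism between the lattices of ideals. It preserves prime ideals and annihilators of finite-dimensional simple modules. By Lemma~\ref{lem.primes}, $n=n'$, and there is a permutation $\tau$ of $\{1,\ldots,n\}$ with $\tau(n)=n$ and
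$$
a_j'P=Pa_{\tau(j)},\qquad j=1,\ldots,n.
$$

{\em Step 1. We may assume that $a'_j=\kappa_ja_{\tau(j)}$ with $\kappa_j\in\CC^\times$.}
Extend the function $\deg$ of Lemma~\ref{lem.basic} to $Q$ by $\deg(d^{-1}b)=\deg b-\deg d$. Since $P$ is finitely generated, $dP\subseteq B$ for some non-zero $d\in B$. Hence the subspaces $P_{\leq t}=\{x\in P\mid\deg x\leq t\}$ are finite-dimensional, and they are zero for $t$ sufficiently negative.

The maps $\theta_j(x)=(a_j')^{-1}xa_{\tau(j)}$ are commuting linear bijections of $P$. Each shifts $\deg$ by a constant, and this constant is zero because $\deg$ is bounded below on $P\setminus\{0\}$. So the $\theta_j$ preserve every $P_{\leq t}$ and have a common eigenvector $x$. Replacing $P$ by $x^{-1}P$ and $B'$ by $x^{-1}B'x$ proves the claim. From now on $R'=R$ and $1\in P$.

{\em Step 2. The algebras $B$, $B'$ and the bimodules $P$, $P^{-1}$ are compatibly graded.}
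Let $K$ be the field of fractions of $R$, and let $D=\bigoplus_{k\in M}Kz^k\subseteq Q$. This is a subring whose non-zero homogeneous elements are invertible. Call a subspace of $Q$ {\em stable} if it is invariant under conjugation by all the $a_j$. The spaces $Kz^k$ are the joint eigenspaces of these conjugations in $D$, and their eigenvalues are distinct. So stable subspaces of $D$ are graded.

If $V\subseteq Q$ is stable and finite-dimensional, then $\{d\in D\mid dV\subseteq D\}$ is a non-zero stable left ideal of $D$. It contains a unit, so $V\subseteq D$. Thus $D$ is the sum of all finite-dimensional stable subspaces of $Q$. The same description applies to $D'$, so $D'=D$. We obtain a group isomorphism $M\to M'$, $k\mapsto k'$, such that
$$
Kz^k=K(z')^{k'}.
$$
The spaces $P_{\leq t}$ are stable, so $P$ is a graded subspace of $D$. So is $P^{-1}$, which is stable and contained in $B$.

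{\em Step 3. Comparison of $w_k$ and $w'_{k'}$.}
Fix $k\in M$ and an irreducible polynomial $h\in R$, and let $v_h$ be its valuation. By \eqref{context}, $1$ is a sum of products $xy\in R$ with $x\in P\cap Kz^l$ and $y\in P^{-1}\cap Kz^{-l}$, where $l$ varies in $M$. We can therefore choose two such triples $(x,y,l)$ and $(\tilde x,\tilde y,\tilde l)$ with
$$
v_h(xy)=0,\qquad v_h\bigl(\sigma^k(\tilde x\tilde y)\bigr)=0 .
$$
Put $g=k-l+\tilde l$. The elements $xz^g\tilde y$ and $\tilde xz^{-g}y$ lie in $B'$ and have degrees $k$ and $-k$. Their product thus lies in $Rw'_{k'}$. Since $\sigma^{\tilde l}(\tilde y\tilde x)=\tilde x\tilde y$, this product is
$$
xz^g(\tilde y\tilde x)z^{-g}y=\sigma^k(\tilde x\tilde y)\,\sigma^l(w_g)\,xy .
$$
Consequently,
\begin{equation}\label{val}
v_h(w'_{k'})\leq v_h\bigl(\sigma^l(w_g)\bigr).
\end{equation}
We draw two conclusions. First, take $h=a_n$. Then $v_h$ is $\sigma$-invariant, so the two triples can be chosen equal. Now $g=k$, and \eqref{val} reads $|k'_n|\leq|k_n|$.

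Second, $\sigma^l$ permutes the $h_{i,u}$ up to scalars. So \eqref{val} shows that every irreducible factor of $w'_{k'}$ is proportional to some $h_{i,u}$. Every $h'_{i,u}$ is such a factor for some $k'$, since $k'_i$ is unbounded above and below on $M'$.

This step is symmetric under exchanging $B$ with $B'$ and $P$ with $P^{-1}$. Hence $|k_n'|=|k_n|$ for all $k\in M$, and the families $\{h_{i,u}\}$ and $\{h'_{i,u}\}$ coincide up to scalars.

{\em Step 4. Conclusion.}
Set $\tau(0)=0$ and $\kappa_0=1$. For $i<n$, the polynomial
$$
h'_{i,0}=\kappa_ia_{\tau(i)}-\kappa_{i+1}a_{\tau(i+1)}
$$
is proportional to some $h_{j,u}$. So $|\tau(i+1)-\tau(i)|=1$, which forces $\tau$ to be the identity. Comparing the polynomials with non-zero constant term gives $\kappa_1(q')^{2\ZZ}=q^{2\ZZ}$, whence $q=q'$.

The elements $z^k$ and $(z')^{k'}$ induce the same automorphism of $R$, so $k'_i=k_i$ for $i<n$. Take $k=m_n\eps_i-m_i\eps_n$ with $i<n$. Then $k'=m_n\eps_i\pm m_i\eps_n$, and the sign is minus because $k'\in M'$ and the weights are positive. Thus $m_i'm_n=m_n'm_i$ for all $i$. Both weight vectors have greatest common divisor one, so $\m=\m'$.
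\end{proof}

\section{Quantum weighted projective spaces and quantum principal bundles}
The algebra $\cO(L_q(N;\m))$ is $\ZZ$-graded, with $A_{rN}$ in degree $r$. It is therefore an $\cO(U(1))$-comodule algebra with coinvariants $B$. Such a comodule algebra is principal if and only if the grading is strong; see \cite[Section~2]{BF15}. Here this means that
\begin{equation}\label{strong}
1\in A_NA_{-N}\qquad\mbox{and}\qquad 1\in A_{-N}A_N .
\end{equation}
The use of the Nullstellensatz to verify \eqref{strong} comes from \cite{DL}. We gain over the earlier results by allowing all monomials of the right weight, rather than only powers of single generators.

\begin{theorem}\label{thm.princ}
$\cO(L_q(N;\m))$ is a principal $\cO(U(1))$-comodule algebra over $\cO(\WP_q(\m))$ if and only if $m_0$ divides $N$. In particular, the circle action on the quantum sphere itself is principal if and only if $m_0=1$.
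\end{theorem}
\begin{proof}
Setting $z_1=\cdots=z_n=0$ defines a graded homomorphism from $A$ onto the Laurent polynomials in $z_0$. It sends $A_N$ to zero unless $m_0\mid N$, so the condition is necessary.

Conversely, let $m_0\mid N$ and $\gamma=\pm N$. The ideal $I$ of $R$ generated by the $w_k$ with $\sum_im_ik_i=\gamma$ is contained in $A_\gamma A_{-\gamma}$. It is enough to show that $I$ has no zero in $\CC^n$.

Given $\lambda\in\CC^n$, let $j\geq0$ be the least index with $\lambda_{j+1}=0$. Then $\lambda_0,\ldots,\lambda_j$ are non-zero. Choose signs $\eta_0,\ldots,\eta_{j-1}$ as in Lemma~\ref{lem.move}(i). Since $g_j\mid m_0\mid\gamma$, the equation $\sum_im_ik_i=\gamma$ has an integer solution with $k_i=0$ for $i>j$. By adding large multiples of the vectors $\eta_i(m_j\eps_i-m_i\eps_j)$, we can arrange that $\eta_ik_i\geq0$ for all $i<j$. The factors of $w_k$ with label $j$ do not vanish at $\lambda$, whatever the value of $k_j$. Hence $w_k(\lambda)\neq0$.
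\end{proof}

None of these principal comodule algebras is cleft. A cleaving map would provide a unit in $A_N$, whereas by Lemma~\ref{lem.basic}(ii) all units of $A$ are scalars.

The same weight $m_0$ decides whether the base is smooth. For $n=1$ this follows from the theory of generalized Weyl algebras \cite{Bav}. In general we reduce the question to a Molien series argument of the kind familiar from invariant theory.

\begin{theorem}\label{thm.smooth}
$\cO(\WP_q(\m))$ has finite global dimension if and only if $m_0=1$.
\end{theorem}
\begin{proof}
For $m_0=1$ the algebra is homologically smooth by \cite[Section~4]{BF15}, and hence it has finite global dimension. Conversely, assume that $B$ has finite global dimension.

The multiplicative set $S$ generated by the $h_{0,u}=1-q^{2u}a_1$, $u\in\ZZ$, is preserved by all $\sigma^k$. It is therefore an Ore set in $A$ and in $B$. By \eqref{basic}, $z_0$ is invertible in $S^{-1}A$. Define $y_k$ in the same way as $z^k$, but with the inverse of $z_0$ in place of $z_0^*$. Then $y_k$ and $z^k$ differ by a unit of $S^{-1}R$. The product $y_ky_l$ is given by the formula of Lemma~\ref{lem.basic} with the factors $h_{0,u}$ omitted, and the remaining factors are linear forms. Hence
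$$
E=\bigoplus_{k\in M}Ry_k
$$
is a connected graded algebra, with $a_j$ in degree $2$ and $y_k$ in degree $|k_1|+\cdots+|k_n|$. Moreover, $S^{-1}E=S^{-1}B$.

The set $S$ acts invertibly on the trivial $E$-module $\CC$, which thus becomes a module over $S^{-1}B$ and over $B$. Flatness of localisation gives
$$
\Tor^E_*(\CC,\CC)\cong\Tor_*^{S^{-1}B}(\CC,\CC)\cong\Tor_*^B(\CC,\CC).
$$
The last space has finite total dimension, because $B$ is Noetherian of finite global dimension. The minimal graded free resolution of $\CC$ over $E$ then shows that the Hilbert series of $E$ is $H(t)=1/\chi(t)$ for a polynomial $\chi$ with $\chi(0)=1$.

On the other hand, $M$ projects bijectively onto the set of $(k_1,\ldots,k_n)$ with $m_0\mid\sum_{i\geq1}m_ik_i$. Summing geometric series gives
$$
H(t)=\frac1{(1-t^2)^n}\sum_{k\in M}t^{|k_1|+\cdots+|k_n|}
=\frac1{m_0}\sum_{\zeta^{m_0}=1}\ \prod_{i=1}^n\frac1{(1-\zeta^{m_i}t)(1-\zeta^{-m_i}t)} .
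$$
As $t\to\infty$ we have $t^{2n}H(t)\to1$, so $\chi$ has degree $2n$. Since $\gcd(m_0,\ldots,m_n)=1$, only the term $\zeta=1$ has a pole of order $2n$ at $t=1$. So $(1-t)^{2n}H(t)\to1/m_0$ as $t\to1$. It follows that $\chi(t)=(1-t)^{2n}$, and then that $m_0=1$.
\end{proof}

\section{Algebras of continuous functions and their $K$-theory}\label{sec.top}
Let $\cB=C(\WP_q(\m))$ be the enveloping $C^*$-algebra of $B$. It exists because, by the proof of Proposition~\ref{prop.rep}, $\|a_j\|\leq1$ in every bounded $*$-representation, and $z^k(z^k)^*\in R$. Its irreducible representations are the $\pi_x$, and these all come from the quantum sphere. So $\cB$ is also the closure of $B$ in $C(S_q^{2n+1})$, that is, the fixed point algebra studied in \cite{BS}.

We say that $p'\in\NN^j$ {\em extends} $p\in\NN^i$ if $p$ is an initial segment of $p'$. Let $p$ have type $x=(i,c)$, and let $j>i$. Varying $p'_i,\ldots,p'_{j-1}$ shows that $p$ has an extension of type $y=(j,d)$ if and only if
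\begin{equation}\label{order}
c\equiv d\pmod{\gcd(m_i,\ldots,m_j)} .
\end{equation}
In that case we write $x<y$. The condition depends only on the types, so it defines a partial order on $\cP$. The least element is the unique type of level $0$. By adding multiples of $m_j$ to $p_i'$, we see that $p$ then has extensions of type $y$ with $p'_i$ arbitrarily large. By taking initial segments, we see that the order is generated by the relations between consecutive levels, and that the level of $x$ is the length of the longest chain below $x$.

\begin{lemma}\label{lem.poset}
The isomorphism class of the partially ordered set $\cP$ determines, and is determined by, the sequence $(r_1,\ldots,r_n)$.
\end{lemma}
\begin{proof}
The level is determined by the order, and $r_j$ is the number of elements of level $j$. Conversely, level $j$ is the cyclic group $C_j=g_j\ZZ/m_j\ZZ$. Put $d_j=\gcd(m_{j-1},m_j)$. Since $\gcd(g_{j-1},d_j)=g_j$, reduction modulo $d_j$ maps both $C_{j-1}$ and $C_j$ onto $g_j\ZZ/d_j\ZZ$. By \eqref{order}, elements of these two levels are comparable exactly when they have the same image.

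Write $g_{j-1}=g_js$. Then $\gcd(s,r_j)=1$, and so
$$
d_j/g_j=\gcd(sr_{j-1},r_j)=\gcd(r_{j-1},r_j).
$$
Generators lift to generators along surjections of finite cyclic groups. We can thus choose generators of $C_0,C_1,\ldots,C_n$ in turn so that consecutive ones have the same image. These choices identify $C_j$ with $\ZZ/r_j\ZZ$, and comparability between levels $j-1$ and $j$ with congruence modulo $\gcd(r_{j-1},r_j)$. This description involves only the $r_j$.
\end{proof}

The non-zero points in the spectrum of $a_i$ are isolated. For $p\in\NN^j$ we can therefore define a projection $e_p\in\cB$ as the product, over $i\leq j$, of the spectral projections of $a_i$ at $\lambda(p)_i$. The operator $\pi_y(e_p)$ projects onto the closed span of those $\xi_{p'}\in V_y$ for which $p'$ extends $p$. So, if $p$ has type $x$, then
\begin{equation}\label{support}
\pi_y(e_p)\neq0\iff y\geq x,\qquad\mbox{and}\qquad \pi_x(e_p)\mbox{ has rank one}.
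\end{equation}
For each $x\in\cP$ choose one $p$ of type $x$, and write $e_x=e_p$. At level $0$ this projection is $1$.

\begin{proposition}\label{prop.K}
(i) $\ker\pi_y\subseteq\ker\pi_x$ in $\cB$ if and only if $x\leq y$.

(ii) $\cB$ is an AF algebra, and
$$
K_0(\cB)=\bigoplus_{x\in\cP}\ZZ[e_x]\cong\ZZ^{1+r_1+\cdots+r_n},\qquad K_1(\cB)=0 .
$$

(iii) A class $\sum_xt_x[e_x]$ is positive if and only if $t_x>0$ for every minimal element $x$ of its support $\{x\mid t_x\neq0\}$.
\end{proposition}
\begin{proof}
(i) If $x\not\leq y$, then $e_x$ lies in $\ker\pi_y$ but not in $\ker\pi_x$. Let $x<y$, and let $p\in\NN^i$ have type $x$. Choose extensions $p'$ of type $y$ with $p_i'\to\infty$. Then $\lambda(p')\to\lambda(p)$. By \eqref{state}, $\omega_{p'}\to\omega_p$ pointwise on $B$, and hence on $\cB$. So $\omega_p$ vanishes on $\ker\pi_y$, and so does its GNS representation $\pi_x$.

(ii) For an upward closed subset $W\subseteq\cP$, put $\cJ_W=\bigcap_{y\notin W}\ker\pi_y$. By \eqref{support}, this ideal contains $e_p$ whenever the type of $p$ lies in $W$. Let $x$ be a minimal element of $W$. The only irreducible representation of $\cJ_W/\cJ_{W\setminus\{x\}}$ is $\pi_x$, so this quotient is simple. Its image contains a rank one projection, so it is the algebra $\cK(V_x)$ of compact operators. We obtain an exact sequence
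$$
0\longrightarrow\cJ_{W\setminus\{x\}}\longrightarrow\cJ_W\longrightarrow\cK(V_x)\longrightarrow0 .
$$
An extension of an AF algebra by an AF algebra is AF \cite[Section~III.6]{Dav}. By induction on $|W|$ and the six-term exact sequence, $\cJ_W$ is AF, its $K_1$-group vanishes, and its $K_0$-group is free on the $[e_y]$ with $y\in W$. Taking $W=\cP$ proves (ii).

Taking $W=\{w\mid w\geq y\}$ and using \eqref{support}, we also find that
\begin{equation}\label{lower}
[e_p]\in[e_y]+\sum_{w>y}\ZZ[e_w]\qquad\mbox{for every $p$ of type $y$}.
\end{equation}

(iii) Suppose that the class is positive and that $x$ is minimal in its support. By \eqref{support}, its image in $K_0(\pi_x(\cB))$ is $t_x[\pi_x(e_x)]$. In an AF algebra, a negative multiple of the class of a non-zero projection is never positive. Hence $t_x>0$.

Conversely, a class satisfying the condition is a sum of classes of the form
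\begin{equation}\label{elem}
[e_x]+\sum_{y>x}t_y[e_y],\qquad t_y\in\ZZ .
\end{equation}
We show that these are positive by downward induction on the level $j$ of $x$. The case $j=n$ is clear. For $j<n$, let $Y$ be the set of types of level $j+1$ above $x$, and choose an integer $T>\max_{y\in Y}|t_y|$. The sequence $p$ that defines $e_x$ has infinitely many extensions of each type in $Y$. They give mutually orthogonal subprojections of $e_x$. Take $T$ of each type. By \eqref{lower}, the class \eqref{elem} is at least
$$
\sum_{y\in Y}(T+t_y)[e_y]+\sum_wt'_w[e_w],
$$
where the $t'_w$ are integers and each $w$ lies strictly above some element of $Y$. Since $T+t_y\geq1$, this is a sum of classes of the form \eqref{elem} at level $j+1$. It is positive by induction.
\end{proof}

\begin{theorem}\label{thm.cstar}
For any $q,q'\in(0,1)$ and any weight vectors $\m$, $\m'$, the following statements are equivalent:
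\begin{enumerate}
\item[(a)] $C(\WP_q(\m))$ and $C(\WP_{q'}(\m'))$ are isomorphic;
\item[(b)] they are strongly Morita equivalent;
\item[(c)] $n=n'$ and, for $j=1,\ldots,n$,
$$
\frac{m_j}{\gcd(m_0,\ldots,m_j)}=\frac{m'_j}{\gcd(m'_0,\ldots,m'_j)} .
$$
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b). A strong Morita equivalence preserves the set of primitive ideals ordered by inclusion. So (b) implies (c) by Proposition~\ref{prop.K}(i) and Lemma~\ref{lem.poset}.

Assume (c). Lemma~\ref{lem.poset} gives an order isomorphism $\cP\to\cP'$. By Proposition~\ref{prop.K}, it induces an isomorphism of ordered $K_0$-groups. This isomorphism preserves the class of the identity, which is the basis element of the least type. Unital AF algebras are classified by the ordered $K_0$-group together with this class (Elliott's theorem; see \cite[Section~IV.4]{Dav}). This proves (a).
\end{proof}

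\begin{corollary}
The algebra $C(\WP_q(\m))$ does not depend on $q$. It is isomorphic to $C(\WP_q(1,r_1,\ldots,r_n))$ and to no other $C(\WP_q(\m'))$ with $m_0'=1$. It is isomorphic to $C(\CC\mathbb P^n_q)$ if and only if $m_n\mid m_{n-1}\mid\cdots\mid m_0$.
\end{corollary}
\begin{proof}
If $m_0'=1$, then $r_j'=m_j'$ for all $j$. All the $r_j$ are equal to one exactly when each weight divides the preceding one. Now apply Theorem~\ref{thm.cstar}.
\end{proof}

Together with Theorems~\ref{thm.morita} and~\ref{thm.smooth}, this shows that for fixed $q$ each of these $C^*$-algebras is the completion of exactly one coordinate algebra $\cO(\WP_q(\m))$ of finite global dimension. It is also the completion of infinitely many pairwise Morita inequivalent ones of infinite global dimension, for instance those with weights $(s,r_1,\ldots,r_n)$, where $s>1$ is coprime to $r_1$. In contrast to the classical case, the order of the weights matters. The algebras $C(\WP_q(1,2,3))$ and $C(\WP_q(1,3,2))$ both have $K_0=\ZZ^6$, but they are not Morita equivalent.

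\end{document}
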